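\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amscd}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathrm{f}}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{Dualizing complexes recognized by a splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of J\o rgensen says that a suitable complex $M$ over a
commutative noetherian local ring $A$ is dualizing exactly when the
differential graded algebra $R = A \ltimes M$ is Gorenstein.

This note gives a short proof, based on the observation that $M$ is
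always a direct summand of $\RHom_R(A,R)$.
\end{abstract}

\maketitle

Throughout, $A$ is a commutative noetherian local ring with residue
field $k$.  Consider a complex $M$ of $A$-modules whose total homology
is finitely generated and non-zero.  J\o rgensen \cite[thm.\ 2.2]{J}
proved, assuming $\HH_i M = 0$ for $i<0$, that $M$ is dualizing if and
only if the trivial extension $R = A \ltimes M$ is a Gorenstein
differential graded algebra (DGA).  Theorem \ref{thm:main} recovers
this, without the assumption on degrees.  Corollary \ref{cor:quotient}
is the resulting criterion for the existence of a dualizing complex.

The harder implication is ``if'', and here it comes down to the
following.  Because $M^2 = 0$ in $R$, the complex $M$ is a direct
summand of $D = \RHom_R(A,R)$.  When $R$ is Gorenstein, $D$ is
dualizing and hence indecomposable.  So $M \cong D$.

This removes the theory of dualizing DG modules from the proof, and in
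particular the uniqueness theorem on which the original argument rests.
Apart from resolutions and adjunction, the only inputs are two classical
facts about the ring $A$, stated after definition \ref{def:dualizing}.
Remark \ref{rmk:comparison} compares the two proofs.

\section{Definitions}

DGAs are $\mathbb{Z}$-graded homologically, and ``commutative'' means
graded commutative.  A ring counts as a DGA concentrated in degree $0$.
For a commutative DGA $R$ with $\HH_0 R$ noetherian, write $\D(R)$ for
its derived category.  A DG module $X$ belongs to $\Df(R)$ when its
total homology $\HH X$ is finitely generated over $\HH_0 R$.  In
particular, $\HH X$ is then bounded.

\begin{Definition}[K-injective resolutions]
A DG $R$-module $J$ is {\em K-injective} if $\Hom_R(X,J)$ is acyclic
whenever $X$ is.  A {\em K-injective resolution} of $Y$ is a
quasi-isomorphism $Y \to J$ with $J$ K-injective.
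\end{Definition}

Every DG module over every DGA has such a resolution
\cite[sec.\ 3.2]{Keller}.  The functor $\Hom_R(-,J)$ then computes
$\RHom_R(-,Y)$, and the {\em biduality morphism}
$X \to \RHom_R(\RHom_R(X,Y),Y)$ is represented by
\[
  \delta^J_X \colon X \longrightarrow \Hom_R(\Hom_R(X,J),J),
  \qquad \delta^J_X(x)(f) = (-1)^{|x||f|} f(x).
\]

\begin{Definition}[Dualizing complexes]
\label{def:dualizing}
A complex $D \in \Df(A)$ is {\em dualizing} if its injective dimension
is finite and the homothety $A \to \RHom_A(D,D)$ is invertible in
$\D(A)$.
\end{Definition}

The two classical facts are these.
\begin{itemize}
\item[(G)] {\em Grothendieck's biduality} \cite[prop.\ V.2.1]{RD}.  If
$D$ is dualizing and $X \in \Df(A)$, then $\RHom_A(X,D) \in \Df(A)$, and
the biduality morphism $X \to \RHom_A(\RHom_A(X,D),D)$ is invertible.

\item[(B)] {\em Bass's criterion} \cite[(A.5.7.4)]{Christensen}.  If
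$D \in \Df(A)$ and $\RHom_A(k,D)$ has bounded homology, then $D$ has
finite injective dimension.
\end{itemize}

\begin{Definition}[Trivial extensions]
For a complex $M$ of $A$-modules, the commutative DGA $A \ltimes M$ is
the complex $A \oplus M$ with multiplication
\[
  (a,m)(a',m') = (aa',\, am' + a'm).
\]
\end{Definition}

Thus $M$ is a DG ideal of square zero.  The ring $A$ is both a
subalgebra of $A \ltimes M$ and the quotient by $M$, and the composite
$A \to A \ltimes M \to A$ is the identity.

The next two notions are the ones used in \cite{J}; the first goes back
to \cite{FJ}.

\begin{Definition}[Gorenstein DGAs]
A commutative DGA $R$ with $\HH_0 R$ noetherian is {\em Gorenstein} if,
for each $X \in \Df(R)$, one has $\RHom_R(X,R) \in \Df(R)$ and the
biduality morphism
\[
  X \longrightarrow \RHom_R(\RHom_R(X,R),R)
\]
is invertible.
\end{Definition}

\begin{Definition}[Local DGAs]
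A commutative DGA $R$ is {\em local} if $R_i = 0$ for $i<0$, the ring
$R_0$ is noetherian, the ring $\HH_0 R$ is local, and $R \in \Df(R)$.
\end{Definition}

Local DGAs occur only in corollary \ref{cor:quotient}.

\section{Results}

The first lemma is \cite[lem.\ 2.1]{J}.  It is proved here in full,
using a model of $\RHom_R(A,R)$ which makes the second lemma immediate.

\begin{Lemma}
\label{lem:dualizing}
If $R$ is a Gorenstein DGA and $R \to A$ is a morphism of DGAs with
$\HH_0 R \to A$ onto, then the complex of $A$-modules $\RHom_R(A,R)$ is
dualizing.
\end{Lemma}

\begin{proof}
The morphism $R \to A$ is onto; let $N$ be its kernel.  Choose a
K-injective resolution $\sigma \colon R \to J$ over $R$.  Evaluation at
$1$ identifies $\Hom_R(A,J)$, which represents $\RHom_R(A,R)$, with
\begin{equation}
\label{equ:D}
  D = \{\, x \in J \mid Nx = 0 \,\}.
\end{equation}
If $X$ is a complex of $A$-modules, then any $R$-linear map $X \to J$
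lands in $D$, so
\begin{equation}
\label{equ:adjunction}
  \Hom_A(X,D) = \Hom_R(X,J).
\end{equation}
In particular, $D$ is K-injective over $A$.

As $\HH_0 R \to A$ is onto, a complex of $A$-modules lies in $\Df(A)$ if
and only if it lies in $\Df(R)$.  The Gorenstein condition therefore
applies to $A$ and to $k$.  By \eqref{equ:adjunction}, it shows that $D$
and $\Hom_A(k,D)$ lie in $\Df(A)$, so $D$ has finite injective dimension
by (B).  It also shows that
\[
  \delta^J_A \colon A \longrightarrow \Hom_R(D,J) = \Hom_A(D,D)
\]
is a quasi-isomorphism.  This map is the homothety, since
$f(a) = af(1)$ for $f \in \Hom_R(A,J)$.
\end{proof}

\begin{Lemma}
\label{lem:split}
Let $M$ be any complex of $A$-modules and put $R = A \ltimes M$.  There
is a split monomorphism $M \to \RHom_R(A,R)$ in $\D(A)$.
\end{Lemma}

\begin{proof}
Take a K-injective resolution $\sigma \colon R \to J$ and represent
$\RHom_R(A,R)$ by $D = \{\, x \in J \mid Mx = 0 \,\}$, as in
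\eqref{equ:D}.  Since $M \sigma(M) = \sigma(M^2) = 0$, the map $\sigma$
restricts to $s \colon M \to D$.  This gives a commutative square of
complexes of $A$-modules, whose horizontal arrows are inclusions:
\[
  \begin{CD}
    M @>>> R \\
    @V{s}VV @VV{\sigma}V \\
    D @>{\iota}>> J.
  \end{CD}
\]
The projection $p \colon R = A \oplus M \to M$ is an $A$-linear chain
map, and $\sigma$ is invertible in $\D(A)$.  So $t = p\sigma^{-1}\iota$
is a morphism $D \to M$ in $\D(A)$, and the square shows $ts = 1_M$.
\end{proof}

\begin{Theorem}
\label{thm:main}
For a non-zero object $M$ of $\Df(A)$,
\[
  \mbox{$M$ is dualizing}
  \quad \Longleftrightarrow \quad
  \mbox{$A \ltimes M$ is Gorenstein.}
\]
\end{Theorem}

\begin{proof}
Put $R = A \ltimes M$.  The ring $\HH_0 R = A \oplus \HH_0 M$ is
module-finite over $A$.  Hence it is noetherian, and a DG $R$-module
lies in $\Df(R)$ if and only if it lies in $\Df(A)$.

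\medskip
$\Leftarrow$:  By lemma \ref{lem:dualizing}, the complex
$D = \RHom_R(A,R)$ is dualizing, so its endomorphism ring in $\D(A)$ is
the local ring $A$.  Lemma \ref{lem:split} supplies $s \colon M \to D$
and $t \colon D \to M$ with $ts = 1_M$.  The endomorphism $st$ of $D$ is
idempotent, and it is non-zero because $t(st)s = 1_M \neq 0$.  Hence
$st = 1_D$, and $M \cong D$ is dualizing.

\medskip
$\Rightarrow$:  Choose a K-injective resolution $\rho \colon M \to I$
over $A$.  Let $E$ be the DG $R$-module $\Hom_A(R,I)$, with action
$(re)(r') = (-1)^{|r||e|}e(rr')$.  For each DG $R$-module $X$,
adjunction gives an isomorphism
\[
  \theta_X \colon \Hom_R(X,E) \longrightarrow \Hom_A(X,I),
  \qquad \theta_X(f)(x) = f(x)(1).
\]
In particular, $E$ is K-injective over $R$.

The map $\epsilon(a,m) = \rho(m)$ is a cycle of degree $0$ in $E$, so
$\varphi(r) = r\epsilon$ defines a morphism of DG $R$-modules
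$\varphi \colon R \to E$.  Explicitly,
\[
  \varphi(a,m)(a',m') = a\rho(m') + a'\rho(m).
\]
Over $A$, therefore, $\varphi$ is the direct sum of the homothety
$A \to \Hom_A(M,I)$ and of $\rho \colon M \to I = \Hom_A(A,I)$.  Both
are quasi-isomorphisms, so $\varphi$ is a K-injective resolution of $R$.

Now let $X \in \Df(R)$.  Then $\RHom_R(X,R)$ is represented by
$X^* = \Hom_R(X,E) \cong \Hom_A(X,I)$, which lies in $\Df(R)$ by (G).
Moreover,
\[
  \theta_{X^*} \circ \delta^E_X = \Hom_A(\theta_X,I) \circ \delta^I_X,
\]
because both sides send $x$ to the map
$f \mapsto (-1)^{|x||f|}f(x)(1)$.  The $\theta$'s are isomorphisms, and
$\delta^I_X$ is a quasi-isomorphism by (G).  So $\delta^E_X$ is a
quasi-isomorphism, and $R$ is Gorenstein.
\end{proof}

\begin{Corollary}[{\cite[cor.\ 2.3]{J}}]
\label{cor:quotient}
A dualizing complex over $A$ exists precisely when some Gorenstein local
DGA maps onto $A$.
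\end{Corollary}

\begin{proof}
If $R \to A$ is such a surjection, then $\HH_0 R \to A$ is onto because
$R_0$ consists of cycles, and lemma \ref{lem:dualizing} applies.

Conversely, suspending and truncating a dualizing complex gives a
dualizing complex $M$ with $M_i = 0$ for $i \leq 0$.  Then
$R = A \ltimes M$ has $R_0 = \HH_0 R = A$ and is local.  It maps onto
$A$, and it is Gorenstein by theorem \ref{thm:main}.
\end{proof}

\begin{Remark}
\label{rmk:comparison}
The proof of $\Leftarrow$ in \cite{J} also obtains a dualizing complex
$D$ from lemma \ref{lem:dualizing}, after replacing $M$ so as to make
$R$ local.  It then takes four further steps:
\begin{enumerate}
\item $\RHom_A(R,D)$ is a dualizing DG $R$-module, by
\cite[prop.\ 2.6]{FIJ}.

\item It is therefore a suspension of $R$, by the uniqueness theorem
\cite[thm.\ 3.2]{FIJ}.

\item The resulting isomorphism is lifted to a chain map and written as
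a triangular matrix.  Long exact sequences then give injections
$\Ext^i_A(k,M) \to \Ext^i_A(k,D)$, with $D$ suitably suspended.

\item Finiteness of depth, and the characterization of dualizing
complexes by their Bass numbers \cite[prop.\ V.3.4]{RD}, show that $M$
is dualizing.
\end{enumerate}
All four are replaced here by the square in lemma \ref{lem:split} and
the absence of non-trivial idempotents in a local ring.  As $R$ no
longer has to be local, $M$ may have homology in negative degrees.
\end{Remark}

\noindent
{\bf Acknowledgements. }
Theorem \ref{thm:main} for $M$ with no homology in negative degrees,
its corollary, lemma \ref{lem:dualizing} with its proof by adjunction,
and the map $\varphi$ are all due to J\o rgensen \cite{J}.  The
contribution of this note is the proof of $\Leftarrow$ through lemma
\ref{lem:split}.

The proof of $\Rightarrow$ is close to that of Shaul
\cite[thm.\ 4.5]{Shaul}, who treats this implication over
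noncommutative rings, using $\varphi$ and adjunction to show that $R$
has finite injective dimension.  Above, the same adjunction is used to
check biduality, in place of the appeal to \cite[prop.\ 2.6]{FIJ} made
in \cite{J}.  Nason, Soto Levins, and Watson \cite{NSW} extend both
implications to a DG base ring by adapting J\o rgensen's proof.

For modules over Cohen--Macaulay rings, the theorem goes back to Foxby
\cite[prop.\ 4.2]{Foxby} and Reiten \cite[thm.\ 7]{Reiten}.  Lemma
\ref{lem:split} is a derived counterpart of the familiar formula
$\Hom_R(A,R) = \Ann_A(M) \oplus M$ for the trivial extension by a
module.  The indecomposability of dualizing complexes over local rings
is standard.

Kawasaki's much deeper theorem \cite{Kawasaki} shows that the DGA in
corollary \ref{cor:quotient} can be taken to be a ring.

\end{document}
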